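\documentclass[preprint,prd,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}

\title{Saturation of bulk-induced cosmological perturbations\\ in Lorentz-violating brane worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a massless scalar field on a de~Sitter brane in a bulk where the speed of light falls to a small value $\epsilon$ far from the brane. Perturbation theory gives a bulk-induced contribution to the spectrum of order $\epsilon^{-3}(H/P_{LV})^{2\nu-2}$, where $P_{LV}\gg H$ is the scale of Lorentz-violation and $\nu>1$ is fixed by the geometry. We obtain the leading asymptotics of the spectrum, including its coefficient, without expanding in mode mixing and for any relation between $\epsilon$ and $H/P_{LV}$. The $\epsilon^{-3}$ law fails at small $\epsilon$, and a threshold appears. For $\nu>5/2$ the bulk decouples, however small $\epsilon$ is. For $\nu<5/2$ the spectrum reaches a plateau proportional to $H^2\epsilon^{2\nu-5}$, with no suppression by $H/P_{LV}$. The result extends to a wider class of warp factors, including Lifshitz ones.
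\end{abstract}

\maketitle

\section{Introduction and summary}

Brane worlds with a Lorentz-violating bulk~\cite{Dubovsky,KL} are a useful testing ground for the trans-Planckian problem of inflation~\cite{MB}, because the initial state is unambiguous even though physics at high 3-momenta is not four-dimensional. Effective field theory suggests that the corrections to the spectrum are at most of order $h^2$~\cite{Kaloper}, where
\[
h=H/P_{LV}\ll1 ,
\]
$H$ is the Hubble parameter and $P_{LV}$ is the scale of Lorentz-violation.

Libanov and Rubakov~\cite{LR1,LR2} showed that this expectation can fail. In their model~\cite{LR2} the bulk modes have no gap and propagate along the brane with a small speed $\epsilon$. They freeze early, with large amplitude, and later mix with the brane mode. At first order in the mixing, the relative correction to the spectrum was found to be of order $\epsilon^{-3}h^{2\nu-2}$, up to a logarithm. It was concluded that the bulk may dominate if $\epsilon$ is small enough. However, the bulk modes freeze at physical momentum $H/\epsilon$, and their mixing with one another is weak only below $P_{LV}$. The expansion therefore needs $\epsilon\gg h$ and does not describe the limit of small $\epsilon$. More recently, Huenupi, Palma and Sypsas~\cite{HPS} found the exact spectrum of two mixed fields with unequal sound speeds, and continua of masses have been studied in Ref.~\cite{Aoki}. We are not aware of a non-perturbative result for a continuum of speeds, which is what a Lorentz-violating bulk provides.

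In this paper we prove that, as $h$ and $\epsilon$ tend to zero in any manner,
\begin{equation}
{\cal P}=\frac{H^2}{4\pi^2}\,(1+B)\,[1+o(1)]\;,\qquad
B=\int d\mu(y)\,\frac{S^2(N,y)}{U^{3/2}(y)}\;.
\label{main}
\end{equation}
Here $d\mu$ is the probability distribution of the brane mode along the extra dimension, $\sqrt U$ is the local speed of light, and $S$ is the incomplete gamma function~(\ref{S}). The formula has a simple meaning. Each layer of the bulk freezes at its own horizon, with power proportional to $U^{-3/2}$. It then diffuses along the extra dimension for about $N$ e-folds, during which the brane absorbs whatever reaches it. The function $S$ is the probability of survival.

For $\epsilon\gg h$, Eq.~(\ref{main}) agrees with Ref.~\cite{LR2} and supplies the coefficient left undetermined there. At smaller $\epsilon$ the behavior in the same geometry is different. If $2\nu-2>3$, no choice of $\epsilon$ makes the bulk matter. If $2\nu-2<3$, the bulk dominates and the dependence on $P_{LV}$ drops out. Thus the power-law suppression found in Ref.~\cite{LR2} either cannot be compensated or disappears altogether.

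As in Refs.~\cite{LR1,LR2}, the geometry is postulated and the scalar is a test field. We take $H$ constant and exclude the borderline geometry. The error in Eq.~(\ref{main}) is relative to the total spectrum, so the formula does not resolve the small correction that remains when $B\ll1$.

\section{Generalities}

\subsection{Background geometry}

We consider the metric of Ref.~\cite{LR2},
\[
ds^2=\alpha^2(y)(dt^2-dy^2)-\beta^2(y)a^2(t)\,d{\bf r}^2\;,\qquad a=e^{Ht}\;,\qquad\beta\propto y^{-\kappa}\;,
\]
where $\kappa>1/3$. The brane is at $y=1/P_{LV}$, and the bulk extends to larger $y$. From now on $y$ is measured in units of $H^{-1}$, so the brane is at $y=h$. We put $\nu=(3\kappa+1)/2>1$ and normalize $\beta^3dy$ to a probability measure,
\[
d\mu=w\,dy\;,\qquad w=w_0\,y^{1-2\nu}\;,\qquad w_0=(2\nu-2)h^{2\nu-2}\;.
\]
Scalar products and norms refer to this measure, and a prime denotes $\partial_y$.

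The function $U=\alpha^2/\beta^2$ is arbitrary apart from the conditions
\begin{equation}
\int U d\mu=1\;,\qquad C^{-1}c^2\le U\le Cc^2\;,\qquad|yU'|+|y^2U''|\le CU\;,
\label{class}
\end{equation}
where
\[
c^2(y)=\epsilon^2+(h/y)^{2q}\;,\qquad\epsilon>0\;,\qquad0<q\le1\;.
\]
The first condition sets the low-momentum speed of the brane mode to one. We assume that
\[
p\equiv\frac{\nu-1}{q}\ne\frac32\;.
\]
A concrete example is
\begin{equation}
U=\epsilon^2+(1-\epsilon^2)\,u\,(h/y)^{2q}\;,\qquad u=1+1/p\;.
\label{example}
\end{equation}
For $q=1$ this is the example of Ref.~\cite{LR2}, up to a normalization of order $\epsilon^2$.

The large parameter of the problem is
\[
N=\log(1/\delta)\;,\qquad\delta=\max(\epsilon,h^q)\;,
\]
and $o(1)$ refers to $N\to\infty$. The letter $C$ stands for constants that depend only on $\nu$, $q$ and the constant in~(\ref{class}). Any further dependence is shown by subscripts.

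\subsection{Brane and bulk modes}

Let $\Phi$ be a massless scalar field with the Neumann condition on the brane, normalized so that its $y$-independent mode is canonical. For conformal momentum $k$ we define
\[
x=e^\tau=\frac{k}{aH}\;.
\]
A dot denotes $\partial_\tau$; note that $\tau$ increases towards the past. The field equation is
\[
\partial_t^2\Phi+3H\partial_t\Phi+H^2(x^2U+L)\Phi=0\;,\qquad Lf=-w^{-1}(wf')'\;.
\]
As in Ref.~\cite{LR2}, we seek the spectrum ${\cal P}$ of the frozen amplitude of the zero mode, $\zeta=\lim_{t\to\infty}\langle1,\Phi\rangle$.

Following Ref.~\cite{LR1}, we extract $\zeta$ as a Wronskian with the decaying mode. The function $a^{-3}g$ solves the field equation if
\begin{equation}
\ddot g+3\dot g+(x^2U+L)g=F
\label{eq}
\end{equation}
with $F=0$. (The source will be needed later.) Let $G$ be the solution that tends to $1$ as $x\to0$. It is given by the convergent series
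\[
G=\sum_{l\ge0}(-x^2)^lG_l\;,\qquad G_0=1\;,\qquad G_l=[2l(2l+3)+L]^{-1}UG_{l-1}\;.
\]
The Wronskian of $\Phi$ with $G/(3Ha^3)$ is conserved, and at late times it equals $\zeta$. To evaluate it at early times, introduce
\[
\Omega=(x^2U+L+9/4)^{1/2}\;,\qquad\varphi=x^{3/2}g\;,
\]
and the three norms
\[
n_s^2(g)=\|\Omega^{s/2}\varphi\|^2+\|\Omega^{s/2-1}\dot\varphi\|^2\;,\qquad s=0,1,2\;.
\]
They obey $n_0\le n_1\le n_2$ and $n_1^2\le n_0n_2$. In the adiabatic vacuum, as $\tau\to\infty$, the field $a^{3/2}\Phi$ and its velocity have covariances $(2H\Omega)^{-1}$ and $H\Omega/2$. The variance of $\zeta$ is thus $H^2n_1^2(G)/(18k^3)$, and
\begin{equation}
{\cal P}=\frac{H^2}{4\pi^2}\,\lim_{\tau\to\infty}\frac{n_1^2(G)}{9}\;.
\label{exact}
\end{equation}
The quantum problem is reduced to following one classical solution into the past.

We will often need the value of a function on the brane. Since $f^2(h)\le C\int_h^{2h}(f^2+h^2f'^2)d\mu$ and $U\ge C^{-1}$ on this interval,
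\begin{equation}
|f(h)|\le\frac{C}{1+x}\,\|\Omega f\|\;,\qquad x\le1/h\;.
\label{trace}
\end{equation}
So at large $x$ the brane acts as a Dirichlet wall, and convenient bulk modes are
\[
\phi_\lambda=w_0^{-1/2}\lambda^{1/2}y^\nu J_\nu(\lambda y)\;,\qquad L\phi_\lambda=\lambda^2\phi_\lambda\;.
\]
They define a unitary (Hankel) transform $f\to\hat f(\lambda)$ on $0<y<\infty$ with weight $w$. Functions given for $y\ge h$ are extended by zero. In particular,
\[
\hat1=w_0^{1/2}\lambda^{-1/2}h^{1-\nu}J_{\nu-1}(\lambda h)=b_\lambda\,[1+O(\lambda^2h^2)]\;,\qquad
b_\lambda=\frac{w_0^{1/2}\lambda^{\nu-3/2}}{2^{\nu-1}\Gamma(\nu)}\;.
\]
Let $\Pi$ be the projector onto $\lambda\le\Lambda$, with $\Lambda\ge1$. Then, for $x\le1/h$,
\begin{equation}
\|(1-\Pi)f\|\le C(x^{-1}+\Lambda^{-1})\|\Omega f\|\;,\qquad\|\Pi Uf\|\le C_\Lambda\delta^2\|f\|\;.
\label{Pi}
\end{equation}
For the first bound, write $f=f(h)+v$ and use~(\ref{trace}) together with $\int\lambda^2|\hat v|^2d\lambda=\|f'\|^2$. For the second, it suffices to bound the adjoint $U\Pi$. One has $U\le C\delta^2(1+y^{-2})$ and $|\Pi f(y)|\le C_\Lambda w_0^{-1/2}y^{2\nu}\|f\|$, and the resulting integral $\int_0^1y^{2\nu-3}dy$ converges.

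The survival probability in Eq.~(\ref{main}) is the solution of $3\dot S+LS=0$ given by
\begin{equation}
S(\tau,y)=\int_0^\infty d\lambda\,b_\lambda e^{-\lambda^2\tau/3}\phi_\lambda(y)
=\frac1{\Gamma(\nu)}\int_0^{3y^2/4\tau}ds\,s^{\nu-1}e^{-s}\;.
\label{S}
\end{equation}
Its squared norm on $0<y<\infty$ at $\tau=N$ is
\begin{equation}
\sigma^2=\int_0^\infty d\lambda\,b_\lambda^2e^{-2\lambda^2N/3}=\frac1{\Gamma(\nu)}\left(\frac{3h^2}{8N}\right)^{\nu-1}.
\label{sigma}
\end{equation}
To locate the region that dominates $B$, divide the bulk into dyadic shells $y\sim Y$, of measure comparable to $\mu_Y=(h/Y)^{2\nu-2}$. A shell contributes at most $CB_Y$, where
\[
B_Y=\mu_Y\,c^{-3}(Y)\quad(Y\ge\sqrt N)\;,\qquad B_Y=B_{\sqrt N}\,(Y^2/N)^\nu\quad(Y<\sqrt N)\;.
\]
Because $p\neq3/2$, these numbers decrease geometrically on both sides of
\[
Y_*=\sqrt N\quad(p>3/2)\;,\qquad Y_*=\max(\sqrt N,\,h\epsilon^{-1/q})\quad(p<3/2)\;.
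\]
Hence $B$ is comparable to $B_{Y_*}$, and
\begin{equation}
\sum_Y\sqrt{B_Y}\le C\sqrt B\;,\qquad\sigma\delta^{-3/2}\le C\sigma c^{-3/2}(\sqrt N)\le C\sqrt B\;.
\label{shells}
\end{equation}

\subsection{Evolution of wave packets}

Four estimates on finite-energy solutions of Eq.~(\ref{eq}) will take the place of perturbation theory.

{\it Energy.} One has $n_2^2=x^3E$, where $E=\int{\cal E}\,d\mu$ and
\[
{\cal E}=(\dot g+\tfrac32g)^2+g'^2+(x^2U+\tfrac94)g^2\;.
\]
Equation~(\ref{eq}) gives
\[
\dot{\cal E}=-3\dot g^2-3g'^2-x^2Ug^2+\frac2w\left[wg'(\dot g+\tfrac32g)\right]'+2F(\dot g+\tfrac32g)\;.
\]
The flux $2g'(\dot g+\frac32g)$ does not exceed ${\cal E}$ in absolute value. So, for an interval $I$ whose ends move inwards with unit speed or stay on the brane or at infinity,
\begin{equation}
\frac{d}{d\tau}\left(\int_I{\cal E}\,d\mu\right)^{1/2}\le\|F\|_I\;.
\label{energy}
\end{equation}
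In particular, supports spread with at most unit speed, and $E(G)\le9/2$.

{\it Growth of $n_0$.} In terms of $\varphi$, Eq.~(\ref{eq}) reads $\ddot\varphi+\Omega^2\varphi=\frac92\varphi+x^{3/2}F$. The derivative of $\Omega^2$ is $V=2x^2U$, and $0\le V\le2\Omega^2$. Dropping the negative term that contains $V$, we find
\[
n_0\dot n_0\le\tfrac92\langle\varphi,\Omega^{-2}\dot\varphi\rangle+x^{3/2}\|\Omega^{-1}F\|\,n_0\;.
\]
Since $\Omega\ge3/2$, this gives
\begin{equation}
\dot n_0\le\tfrac32n_0+x^{3/2}\|\Omega^{-1}F\|\;.
\label{grow}
\end{equation}
Only soft modes can grow this fast. Indeed, inserting $\Pi+(1-\Pi)$ into the scalar product and applying~(\ref{Pi}) to $f=\Omega^{-2}\dot\varphi$, we get for $x\le1/h$
\begin{equation}
\dot n_0\le C(x^{-1}+\Lambda^{-1})\,n_0+3\|\Pi\varphi\|+x^{3/2}\|\Omega^{-1}F\|\;.
\label{soft}
\end{equation}

{\it Adiabatic invariance of $n_1$.} Let $F=0$. We use an operator version of the usual corrected adiabatic invariant. The map ${\cal K}M=\int_0^\infty e^{-s\Omega}Me^{-s\Omega}ds$ inverts the anticommutator with $\Omega$ and preserves operator inequalities. Therefore $\dot\Omega={\cal K}V$ and $X\equiv{\cal K}\dot\Omega$ obey
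\[
0\le\dot\Omega\le\Omega\;,\qquad0\le X\le\tfrac12\;.
\]
Define $T=2\langle\varphi,X\Omega^{-1}\dot\varphi\rangle$, so that $|T|\le n_0^2/2$. The derivative of $n_1^2$ contains the terms $\langle\varphi,\dot\Omega\varphi\rangle-\langle\dot\varphi,\Omega^{-1}\dot\Omega\Omega^{-1}\dot\varphi\rangle$. They cancel against $\dot T$ because $\Omega X+X\Omega=\dot\Omega$, and what remains is
\begin{equation}
\frac{d}{d\tau}(n_1^2+T)=9\langle\varphi,\Omega^{-1}\dot\varphi\rangle+9\langle\varphi,X\Omega^{-1}\varphi\rangle
+2\langle\varphi,(\dot X-X\Omega^{-1}\dot\Omega)\Omega^{-1}\dot\varphi\rangle\;.
\label{identity}
\end{equation}
We have to bound $\dot X={\cal K}(\ddot\Omega-\dot\Omega X-X\dot\Omega)$. With $R=(\Omega^2+s^2)^{-1}$,
\[
\dot\Omega=\frac2\pi\int_0^\infty s^2RVR\,ds\;,\qquad\ddot\Omega=2\dot\Omega-\frac4\pi\int_0^\infty s^2RVRVR\,ds\;.
\]
As $0\le VRV\le2V$, we have $\pm\ddot\Omega\le2\Omega$. Further,
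\[
\Omega^{1/2}X\Omega^{-1/2}=\int_0^\infty ds\;s\,\Omega^{3/2}e^{-s\Omega}\,(\Omega^{-1}V\Omega^{-1})\,\Omega^{1/2}e^{-s\Omega}
\]
has norm below $1$ by the Cauchy--Schwarz inequality. Hence $\pm(\dot\Omega X+X\dot\Omega)\le2\Omega$ and $\|\dot X\|\le2$. Also, $\|\Omega^{-1}\dot\Omega\Omega^{-1}\dot\varphi\|\le n_1$. The right hand side of Eq.~(\ref{identity}) is thus at most $Cn_0n_1$, that is,
\begin{equation}
\left|\frac{d}{d\tau}\sqrt{n_1^2+T}\right|\le Cn_0\;.
\label{rate}
\end{equation}
For any interval of time it follows that
\begin{equation}
|\Delta n_1|\le C{\cal I}\;,\qquad{\cal I}\equiv\sup n_0+\int n_0\,d\tau\;.
\label{adiab}
\end{equation}
Since $n_0\le C(\epsilon x)^{-1/2}n_1$, this also shows that the limit in Eq.~(\ref{exact}) exists.

{\it Localized data.} Multiplication by a cutoff function $\theta$ with bounded derivative is bounded in the norm $\|\Omega f\|$. By interpolation and duality, it is bounded in $n_0$ and $n_1$ as well. Suppose that $\varphi$ and $\dot\varphi$ vanish for $y>y_0$, and that $x\sqrt U\ge\omega_0$ for $y\le y_0+1$. Then
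\begin{equation}
n_0\le C\omega_0^{-1/2}n_1\;.
\label{local}
\end{equation}
For $\varphi$ this follows from $\Omega\ge x\sqrt U$. For $\dot\varphi$, take $\theta$ equal to $1$ below $y_0$ and to $0$ above $y_0+1$. Then $\langle\dot\varphi,f\rangle=\langle\dot\varphi,\theta f\rangle$, and
\[
\|\Omega^{1/2}\theta f\|^2\le\|\theta f\|\,\|\Omega\theta f\|\le C\omega_0^{-1}\|\Omega f\|^2 .
\]

Now let $F=0$, and let the data at $x=x_i$ vanish for $y>Y\ge1$. Choose $Z\ge1$ such that $x_*=Z/c(Y)$ lies between $x_i$ and $x_ie^Y$. Up to $x_*$ we use~(\ref{grow}) and~(\ref{adiab}). At $s$ e-folds after $x_*$, the solution is supported in $y\le2Y+s$, so~(\ref{local}) holds with $\omega_0=C^{-1}Ze^{s/2}$. By~(\ref{rate}), $n_1$ then changes by at most a constant factor. Altogether, for the whole interval $x\ge x_i$,
\begin{equation}
{\cal I}\le C\left[(x_*/x_i)^{3/2}n_0+Z^{-1/2}n_1\right]\;,
\label{packet}
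\end{equation}
where the norms on the right are taken at $x_i$. For $Z=1$ this implies
\begin{equation}
\sup_{x\ge x_i}n_1\le C\,c^{-3/2}(Y)\,E^{1/2}(x_i)\;.
\label{cap}
\end{equation}
Thus the amplification of a packet is limited by the speed of light where it sits, and not by $\epsilon$.

\section{Generation of brane-localized perturbations}

We follow $G$ through three stages, separated by the moments
\[
x_0=e^{\tau_0}=\delta^{-\gamma}\;,\qquad x_1=e^{\tau_1}=\frac1{N\delta}\;,\qquad\gamma=\frac18\min\left(1,\frac{\nu-1}2\right).
\]

\subsection{Horizon crossing near the brane}

For $x\le x_0$ we compare $G$ with the four-dimensional solution
\[
j(x)=3\,\frac{\sin x-x\cos x}{x^3}\;.
\]
The difference $G-j$ obeys Eq.~(\ref{eq}) with $F=-x^2j(x)(U-1)$. The function $U-1$ has zero mean, so $\langle U-1,f\rangle=\langle U-1,v\rangle$ with $v=f-f(h)$. Hardy's inequality $\|v/y\|\le\|f'\|/\nu$ and~(\ref{trace}) give
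\[
|\langle U-1,f\rangle|\le C\|\min(y,1)\|\,(\|v/y\|+\|v\|)\le Ch^{8\gamma}\|\Omega f\|\;,
\]
where we used $\min(y,1)\le y^{8\gamma}$. Since $h\le\delta$, this means that $\|\Omega^{-1}(U-1)\|\le Cx_0^{-8}$.

Integrating~(\ref{grow}), we find $n_0(G-j)\le Cx_0^{-6}$ at $x_0$. Also $n_2(G-j)\le Cx_0^{3/2}$, so $n_1(G-j)\to0$. In the norms of $j$ itself, $\Omega$ may be replaced by the number $\omega=(x_0^2+9/4)^{1/2}$, because
\[
\|(\Omega-\omega)1\|\le\|\Omega^{-1}(\Omega^2-\omega^2)1\|\le Cx_0^{-6}\;.
\]
Using the explicit form of $j$, we obtain
\begin{equation}
n_1(G)=3+o(1)\;,\qquad n_0(G)\le C\delta^{\gamma/2}\;,\qquad x=x_0\;.
\label{stage0}
\end{equation}
This accounts for the standard part of the spectrum.

\subsection{Diffusion in the bulk}

For $x_0\le x\le x_1$ the oscillating part of $G$ may leak off the brane. We do not need its form, only the fact that it stays adiabatic. The remaining part diffuses, as is typical of damped waves~\cite{CH}. We will show that $D=G-S$ is small in the norm $n_0$. Throughout this stage $\tau$ is comparable to $N$, and $x\delta\le1/N$.

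Consider first the soft modes. Let $\psi(\tau)=G(\tau,h)$. Integration by parts gives the exact equation
\[
(\partial_\tau^2+3\partial_\tau+\lambda^2)\hat G=\lambda^2\,\hat1\,\psi-x^2\,\widehat{UG}\;.
\]
By~(\ref{trace}), the series for $G$ and the bound $E(G)\le9/2$, the function $\psi$ differs by $O(e^{-|\tau|})$ from the step function that equals $1$ for $\tau<0$ and $0$ for $\tau>0$. Put $\Delta_\pm=\frac32\pm(\frac94-\lambda^2)^{1/2}$. The retarded kernel is $(e^{-\Delta_-s}-e^{-\Delta_+s})/(\Delta_+-\Delta_-)$. For $\lambda\le\Lambda$ it is bounded by $C_\Lambda e^{-\rho\lambda^2s}$, with $\rho=1/(4\Lambda^2)$. The response to $\lambda^2$ times the step function is
\[
\frac{\Delta_+e^{-\Delta_-\tau}-\Delta_-e^{-\Delta_+\tau}}{\Delta_+-\Delta_-}=e^{-\lambda^2\tau/3}+O(\lambda^2e^{-\rho\lambda^2\tau})\;,
\]
and the rest of $\psi$ contributes an error of the same form. The leading term reproduces $S$; the part of $S$ at $y<h$ has norm $O(h^{2\nu})$ and is negligible. Using~(\ref{Pi}) for the term with $U$, we get
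\[
\|\Pi D\|\le C_\Lambda\left[\frac\sigma N+\delta^2\int_{-\infty}^\tau e^{2\tau'}\|G(\tau')\|\,d\tau'\right].
\]
Let $\bar n(\tau)$ be the maximum of $n_0(D)$ on $[\tau_0,\tau]$. In the integral, $\|G\|\le C$ before $\tau_0$, and $\|G\|\le e^{-3\tau'/2}\bar n+C\sigma$ afterwards. Since $x_1^{3/2}x_0^2\delta^2\le\delta^{1/4}$,
\begin{equation}
x^{3/2}\|\Pi D\|\le C_\Lambda\left[x^{3/2}\sigma/N+\delta^{1/4}+\bar n/N^2\right].
\label{PiD}
\end{equation}

Next, $D$ obeys Eq.~(\ref{eq}) with the source $-\ddot S-x^2US$, plus a brane term $f\mapsto wS'f|_{y=h}$ that arises because $S'(h)\neq0$. From Eq.~(\ref{S}),
\[
\|\ddot S\|\le C\sigma/N^2\;,\qquad x^2\|US\|\le C(x\delta)^2\sigma\;,\qquad wS'|_{y=h}\le Ch^{2\nu-2}\;.
\]
With~(\ref{trace}) this gives $\|\Omega^{-1}F\|\le C\sigma/N$. We insert this bound and~(\ref{PiD}) into~(\ref{soft}). Fixing $\Lambda$ large enough and then taking $N$ large, we obtain
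\[
\dot{\bar n}\le\frac\gamma4\,\bar n+C\left(x^{3/2}\sigma/N+\delta^{1/4}\right).
\]
The initial value is at most $C\delta^{\gamma/2}$, by~(\ref{stage0}) and $n_2(S)\le Cx^{3/2}\sigma$. The stage lasts fewer than $N$ e-folds, so
\begin{equation}
n_0(D)\le C\left(\delta^{\gamma/4}+x^{3/2}\sigma/N\right).
\label{D0}
\end{equation}
It follows that $n_0(G)\le C(\delta^{\gamma/4}+x^{3/2}\sigma)$. By~(\ref{shells}), $x_1^{3/2}\sigma\le CN^{-3/2}\sqrt B$. Equations~(\ref{adiab}) and~(\ref{stage0}) then give, for both $G$ and $D$,
\begin{equation}
n_1=3+o(\sqrt{1+B})\;,\qquad x=x_1\;.
\label{D1}
\end{equation}

\subsection{Bulk contribution to the spectrum}

At $x_1$ we split the Cauchy data of $G=D+S$ into pieces and evolve each piece with the exact equation, $F=0$.

{\it The far part of $D$.} Cut the part of $D$ at $y\ge4N$ smoothly into shells supported in $[Y,4Y]$, with $Y\geq4N$. The function $G-1$ has the source $-x^2U$, and we apply~(\ref{energy}) to the domain of dependence of a shell. During the last $Y/2$ e-folds this domain lies within $[Y/2,5Y]$. Earlier, $x^2\le x_1^2e^{-Y}$ and $\|U\|\le C$. Also, $1-S$ and its derivatives are $O(e^{-Y})$ on the shell. So each shell of $D$ has
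\[
E^{1/2}\le Cx_1^2\left[c^2(Y)\mu_Y^{1/2}+e^{-Y}\right].
\]
By~(\ref{cap}) and $c(Y)\ge\delta/Y$, its norm $n_1$ never exceeds
\[
C\left(N^{-2}\sqrt{B_Y}+Y^{3/2}e^{7N/2-Y}\right).
\]
The sum over shells is $o(\sqrt{1+B})$.

{\it The near part of $D$.} Call this piece $g_1$. Its data vanish for $y>8N$, and we apply~(\ref{packet}) with $Y=8N$ and $Z=N^{1/8}$. Since $c(8N)\ge c(\sqrt N)/(8\sqrt N)$, Eqs.~(\ref{D0}) and~(\ref{shells}) give
\[
[x_1c(8N)]^{-3/2}\,n_0(g_1)\le C\left(N^3\delta^{\gamma/4}+N^{-1/4}\sqrt B\right).
\]
Together with~(\ref{D1}) and~(\ref{adiab}), this yields
\begin{equation}
{\cal I}(g_1)\le CN^{-1/16}\sqrt{1+B}\;,\qquad n_1(g_1)=3+o(\sqrt{1+B})\quad\mbox{for all }x\ge x_1\;.
\label{g1}
\end{equation}

{\it The tails of $S$.} Fix a large number $m$. Let $\vartheta(y/Y_*)$ be a smooth cutoff equal to $1$ on $[Y_*/m,\,mY_*]$ and supported in $[Y_*/2m,\,2mY_*]$. A dyadic shell of $S$ has $E\le C\mu_Y$ for $Y\ge\sqrt N$, and $E\le C\sigma^2(Y^2/N)^\nu$ for $Y<\sqrt N$. We apply~(\ref{cap}), using $4\sqrt N$ as the bound on the support in the second case. In both cases $n_1\le C\sqrt{B_Y}$ at all times. Hence $(1-\vartheta)S$ contributes at most $r_m\sqrt B$ to $n_1$, where $r_m\to0$ as $m\to\infty$, uniformly in $h$ and $\epsilon$.

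{\it The main part of $S$.} Let $g_2$ have the data $(\vartheta S,\vartheta\dot S)$ at $x_1$, and put $f(y)=\vartheta S(\tau_1,y)$. Fix $Z\ge3m$ and follow $g_2$ up to $x_2=Z/c(Y_*)$. We compare it with
\[
\tilde g=f(y)\,j\big(x\sqrt{U(y)}\big)\;,
\]
in which every layer evolves independently. The mismatch of the data at $x_1$ has $E^{1/2}\le C_m\mu_{Y_*}^{1/2}/N$. The source for $\tilde g$ is $L\tilde g$. It is bounded pointwise by $C_mY_*^{-2}$, because of~(\ref{class}) and because $j(z)$, $z\,dj/dz$ and $z^2d^2j/dz^2$ are bounded. The source acts for $\log(x_2/x_1)=O(\log Y_*)$ e-folds. As $x_2^3\mu_{Y_*}=Z^3B_{Y_*}$, Eq.~(\ref{energy}) gives at $x_2$, for fixed $m$ and $Z$,
\[
n_2(g_2-\tilde g)=o(\sqrt B)\;,\qquad n_2(g_2)\le C_{m,Z}\sqrt B\;.
\]

In $n_1(\tilde g)$ we may replace $\Omega$ by the function $\omega=(x_2^2U+9/4)^{1/2}$. To see this, use
\[
\Omega^{-1}=\frac2\pi\int_0^\infty R\,ds\;,\qquad\Omega=\frac2\pi\int_0^\infty(1-s^2R)\,ds\;,\qquad0\le R_0-R\le R_0LR_0\;,
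\]
where $R_0=(\omega^2+s^2)^{-1}$. The data vary on the scale $Y_*$, so the error in $n_1^2$ is at most $C_{m,Z}B/Y_*^2$. The large-argument form of $j$ now gives
\begin{equation}
n_1^2(g_2)=9\int d\mu\,\frac{f^2}{U^{3/2}}\,\left[1+O(C_m/Z)+o(1)\right]\;,\qquad x=x_2\;.
\label{g2}
\end{equation}
Since $\tau_1/N\to1$, the integral differs from $B$ by a fraction that vanishes as $N\to\infty$ and then $m\to\infty$. At $x_2$ the support of $g_2$ lies in $y\le3mY_*$. Equations~(\ref{local}) and~(\ref{packet}), with $x_*=x_2$, therefore give ${\cal I}(g_2)\le C_mZ^{-1/2}\sqrt B$ on $x\ge x_2$.

It remains to add $g_1$ and $g_2$. Their interference in $n_1^2$ at $x_2$ is at most $2n_0(g_1)n_2(g_2)=o(1+B)$. After $x_2$, Eq.~(\ref{adiab}) shows that $n_1(g_1+g_2)$ changes by at most $C_mZ^{-1/2}\sqrt B+o(\sqrt{1+B})$. We collect~(\ref{g1}), (\ref{g2}) and the two small pieces, and take the limits $N\to\infty$, $Z\to\infty$, $m\to\infty$ in this order. Equation~(\ref{exact}) becomes
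\begin{equation}
{\cal P}=\frac{H^2}{4\pi^2}\left[1+\int_h^\infty d\mu\,\frac{S^2(N,y)}{U^{3/2}(y)}\right][1+o(1)]\;.
\label{final}
\end{equation}
This proves Eq.~(\ref{main}) for every geometry obeying~(\ref{class}) with $p\ne3/2$, uniformly in the relation between $h$ and $\epsilon$.

We close with the consequences of Eq.~(\ref{final}) for the example~(\ref{example}).

First, suppose that $\epsilon\gg(h/\sqrt N)^q$. Then $U\simeq\epsilon^2$ in the dominant region, and Eq.~(\ref{sigma}) gives
\begin{equation}
B\simeq\frac1{\Gamma(\nu)\,\epsilon^3}\left(\frac{3H^2}{8P_{LV}^2|\log\epsilon|}\right)^{\nu-1}.
\label{pert}
\end{equation}
This is the law found in Ref.~\cite{LR2}, now with its coefficient and its domain of validity.

Second, for $p>3/2$ and any small $\epsilon$,
\[
B\le CB_{\sqrt N}\le C\,(h/\sqrt N)^{q(2p-3)}\to0\;.
\]
The spectrum tends to $H^2/4\pi^2$ even when the expression~(\ref{pert}) is arbitrarily large. In the model of Ref.~\cite{LR2}, the bulk therefore cannot dominate if $\kappa>4/3$.

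Third, let $p<3/2$ and $\epsilon\ll(h/\sqrt N)^q$. The integral is dominated by $y\sim h\epsilon^{-1/q}$, where $S\simeq1$. The variable $s=u(h/y)^{2q}$ has the distribution $d\mu=p\,u^{-p}s^{p-1}ds$, so
\begin{equation}
{\cal P}\simeq\frac{H^2}{4\pi^2}\int\frac{d\mu}{U^{3/2}}
\simeq\frac{H^2}{4\pi^2}\;\frac{\Gamma(p+1)\,\Gamma(\frac32-p)}{u^p\,\Gamma(\frac32)}\;\epsilon^{2p-3}\;.
\label{plateau}
\end{equation}
The scale $P_{LV}$ has dropped out. For instance, $\kappa=q=1$ gives ${\cal P}\simeq H^2/(4\pi^2\epsilon)$. Equation~(\ref{final}) describes the whole crossover between~(\ref{pert}) and~(\ref{plateau}).

Fourth, the threshold has a geometric meaning. The bulk decouples uniformly in $\epsilon$ when $\int dy\,\beta^6/\alpha^3$ converges at $\epsilon=0$. This is a stronger requirement than normalizability of the brane mode, which involves $\int dy\,\beta^3$. As an illustration, take $\kappa=1/z$ and $q=1-1/z$. At $\epsilon=0$ and constant $a$ this is the Lifshitz metric with dynamical exponent $z$~\cite{KL,KLM}. The brane mode is normalizable for all $1<z<3$, but the bulk decouples for $z<3/2$ and fails to do so for $z>3/2$.

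Finally, these results concern the frozen amplitude of the zero mode. A signal from the dominant layer needs about $Y_*$ Hubble times or more to reach the brane, so Eq.~(\ref{final}) is not the variance of the local field on the brane just after horizon crossing. For slowly varying $H$ we expect each layer to enter with the value of $H^2$ at its own horizon crossing, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{Dubovsky} S.~L.~Dubovsky, JHEP {\bf 0201}, 012 (2002) [hep-th/0103205].

\bibitem{KL} P.~Koroteev and M.~Libanov, JHEP {\bf 0802}, 104 (2008) [arXiv:0712.1136]; ``Spectra of field fluctuations in braneworld models with broken bulk Lorentz invariance,'' arXiv:0901.4347.

\bibitem{MB} J.~Martin and R.~H.~Brandenberger, Phys. Rev. D {\bf 63}, 123501 (2001) [hep-th/0005209].

\bibitem{Kaloper} N.~Kaloper, M.~Kleban, A.~E.~Lawrence and S.~Shenker, Phys. Rev. D {\bf 66}, 123510 (2002) [hep-th/0201158].

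\bibitem{LR1} M.~V.~Libanov and V.~A.~Rubakov, JCAP {\bf 0509}, 005 (2005) [astro-ph/0504249].

\bibitem{LR2} M.~V.~Libanov and V.~A.~Rubakov, ``Lorentz-violating brane worlds and cosmological perturbations,'' Phys. Rev. D {\bf 72}, 123503 (2005) [hep-ph/0509148].

\bibitem{HPS} J.~Huenupi, G.~A.~Palma and S.~Sypsas, ``Strongly mixed cosmological collider at unequal sound speeds,'' arXiv:2610.02138.

\bibitem{Aoki} S.~Aoki, ``Continuous spectrum on cosmological collider,'' arXiv:2301.07920; ``Primordial correlators from a Kaluza--Klein graviton continuum,'' arXiv:2608.01762.

\bibitem{CH} R.~Chill and A.~Haraux, J. Differential Equations {\bf 193}, 385 (2003); R.~Ikehata and K.~Nishihara, Studia Math. {\bf 158}, 153 (2003).

\bibitem{KLM} S.~Kachru, X.~Liu and M.~Mulligan, Phys. Rev. D {\bf 78}, 106005 (2008) [arXiv:0808.1725].

\end{thebibliography}

\end{document}
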